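\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\A}[1]{{\bf (#1)}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\newcommand{\med}{\operatorname{med}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\begin{document}

\title[Dynkin games in fully polynomial time]{Monte Carlo valuation of Dynkin games and game options in fully polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
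We prove that the value of a Dynkin game with bounded payoffs, driven by an arbitrary Markov chain, can be computed with root mean square error $\varepsilon$ at an expected cost which is polynomial in the horizon and in $1/\varepsilon$. The algorithm only simulates transitions and evaluates payoffs, and the exponent is an absolute constant. The construction lets the two obstacles act on a random time grid whose intensity is itself computed recursively. It yields polynomial algorithms for game options in any dimension, for their Delta and Vega in stochastic volatility models with unbounded drift, and for optimal switching with two modes. We also prove that no such result holds for general switching problems: with $m$ modes, a number of calls exponential in $\sqrt m$ may be needed at fixed accuracy.
\end{abstract}

\section{Introduction}

Consider the stochastic volatility model, written for the log-price $X$,
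\begin{equation}\label{sv}
\left\{
\begin{array}{l}
dX_t=\big(r-\tfrac12\sigma_S^2(Y_t)\big)\,dt+\sigma_S(Y_t)\,dW_t,\\[2pt]
dY_t=b_Y(Y_t)\,dt+\sigma_Y(Y_t)\,dB_t,\qquad d\langle B,W\rangle_t=\rho\,dt.
\end{array}\right.
\end{equation}
Chen, Frikha and Li \cite{CFL}, following Bally and Kohatsu-Higa \cite{BK}, represent European prices and Greeks in this model through a Markov chain observed on a random time grid. These quantities are then computed at the Monte Carlo cost $\varepsilon^{-2}$. Many contracts can however be terminated early by both parties, as is the case for callable convertible bonds and for the game options of Kifer \cite{Kifer}. Their price is the value of a Dynkin game \cite{Dynkin,CK}. In discrete time, if $P$ is the transition kernel and $\ell\le h$ are the two payoffs, this value solves
\begin{equation}\label{dp}
V=\max\big(\ell,\min(PV,h)\big).
\end{equation}
With $N$ dates, \eqref{dp} nests $N$ conditional expectations.

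Our purpose is to show that simulation nevertheless remains efficient in the sense of complexity theory. We construct an estimator $\widehat V$ such that
\begin{equation}\label{aim}
\E\big[|\widehat V-V(x)|^2\big]^{1/2}\le\varepsilon\qquad\text{at expected cost at most}\qquad(2N/\varepsilon)^{\kappa},
\end{equation}
where $\kappa$ is an absolute constant. No regularity, density or function class is assumed. The state space is arbitrary, so the state may be an entire past trajectory.

Most of the literature concerns one player. Regression \cite{LS} and duality methods (see \cite{KKS} for games) are effective in practice, but their accuracy depends on a well-chosen family of functions or martingales. The same holds for implementations of penalized and entropy-regularized equations such as \cite{CheeFL}. Random trees \cite{BG} need no such choice and have a cost exponential in $N$. Randomized multilevel estimators \cite{ZWBG,SW} reach or approach the rate $\varepsilon^{-2}$ when $N$ is fixed, and multilevel fixed-point methods \cite{BJKK} are polynomial in $1/\varepsilon$ when the discount factor is fixed. The closest result is due to Chen and Goldberg \cite{CG}. In the same simulator model, they solve the one-player problem at cost $\exp(O(\varepsilon^{-2}))N^{O(1/\varepsilon)}$. Their expansion starts from the pathwise maximum of the payoff and is specific to one player. For games, we know of no published bound which is polynomial in $N$ in this generality, even for fixed $\varepsilon$.

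The main difficulty is that the value of a game is neither convex nor concave in the payoffs, and that an approximate solution may bounce between the two obstacles many times while the true one touches neither. We let the obstacles act only when a random clock rings. The error of one refinement then behaves like a small running cost proportional to the intensity of the clock. The key observation is that the part of this intensity which reflects the true solution is harmless, while the remaining part contracts geometrically. We reduce the intensity and improve the resolution simultaneously, on a two-parameter array. The depth of the recursion is then the \emph{sum} of two logarithms, and each stage costs a constant factor.

Several tools are borrowed. Poisson exercise times appear in Dupuis and Wang \cite{DW} and, for games, in Liang and Sun \cite{LiangSun}. Coarse approximations serve as control variates as in multilevel methods \cite{Giles,EHJK}. Our debiasing lemma is a median-of-means variant of \cite{RG,BlG}. The estimates on reflection terms are discrete forms of the classical Kato and Lewy--Stampacchia inequalities.

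We also identify a limit to results such as \eqref{aim}. Dynkin games govern optimal switching between two modes, which is therefore polynomial. It is known that planning is exponentially hard when the controller steers the state \cite{KMN}. We show that this is already so for an uncontrolled state and polynomially many modes. Let us stress that the exponent $\kappa$ produced by our proof is enormous. The result settles a question of complexity, and we make no claim of practical efficiency.

Section \ref{sec:prelim} sets out the assumptions and the operations on estimators. Section \ref{sec:main} contains the construction and the main result, Theorem \ref{thm:main}. Game options and their Greeks are treated in Section \ref{sec:options}, and switching problems in Section \ref{sec:switch}. The proofs of two lemmas are deferred to the appendices.

\subsection*{Notations:} All functions on the state space are bounded and measurable, and $\|f\|$ is the supremum norm. We write $y^\pm=\max(\pm y,0)$, and $\med(a,y,b)=\max(a,\min(y,b))$ for $a\le b$. The letter $K$ denotes an absolute constant which may change from line to line.

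\section{Preliminaries: assumptions, random clocks and related calculus of unbiased estimators}\label{sec:prelim}

\subsection{Assumptions}
Let $(X_n)$ be a Markov chain on a measurable space $E$, killed at a time $\zeta\ge1$. Let $P$ be its sub-Markov kernel and $\cL=P-I$.
\begin{trivlist}
\item[\A{AL}] The expected lifetime $\phi(x):=\E_x[\zeta]=\sum_{n\ge0}P^n1(x)$ is at most $N$ for all $x$. The payoffs satisfy $-1\le\ell\le h\le1$.
\item[\A{AS}] Each of the following has unit cost: simulating one step of the chain from a given state, evaluating $\ell$ or $h$, drawing a uniform random variable, and an arithmetic operation or comparison on real numbers.
\end{trivlist}
A game with $N$ dates satisfies \A{AL}: put the date in the state, and set $P=0$ and $h=\ell$ at the last date. So does a game with infinite horizon and discount factor $1-1/N$.

One player chooses a stopping time $\tau$ to maximize, and the other a stopping time $\theta$ to minimize,
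$$
J_x(\tau,\theta)=\E_x\big[\ell(X_\tau)\I_{\{\tau\le\theta,\ \tau<\zeta\}}+h(X_\theta)\I_{\{\theta<\tau,\ \theta<\zeta\}}\big].
$$
The choice $h\equiv1$ gives optimal stopping.

\subsection{Comparison principle}
We often use that $\cL\phi=-1$ and that $\cL c\le0$ for a constant $c\ge0$.

\begin{lem}\label{lem:comp}
\begin{enumerate}
\item[(i)] For any $w$, one has $\cL(w^+)\ge\I_{\{w>0\}}\cL w$.
\item[(ii)] If $\cL w\ge0$ on $\{w>0\}$, then $w\le0$.
\item[(iii)] Given functions $L\le U$ and $c$, the equation $B=\med(L,PB-c,U)$ has a unique solution. It satisfies $\cL B\ge c$ on $\{B>L\}$ and $\cL B\le c$ on $\{B<U\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Assertion (i) follows from $Pw^+\ge\max(Pw,0)$. In (ii), it gives $w^+\le P^nw^+\le\|w\|P^n1\to0$. For (iii), the iterates started from $L$ increase to a solution, and the two inequalities are read off the equation. Uniqueness follows by applying (ii) to the difference of two solutions.
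\end{proof}

Let $V$ be the solution of \eqref{dp}, and set $V(X_n)=0$ for $n\ge\zeta$. Then $V(X_n)$ is a submartingale up to the first time $\tau^*$ at which $V=\ell$, and a supermartingale up to the first time $\theta^*$ at which $V=h$. Hence $(\tau^*,\theta^*)$ is a saddle point and $V$ is the value of the game.

\subsection{Markov chain stopped by a random clock}
Every call to a procedure uses fresh independent randomness.

\begin{definition}
For $q>0$ and $\C\ge1$, the space $\bS(q,\C)$ consists of the functions $f$ for which some procedure, on any input $x$, returns a random variable with mean $f(x)$ and variance at most $q^2$, at expected cost at most $\C$.
\end{definition}

\begin{definition}
A \emph{clock of cost $\C$} is a function $t>0$, together with a known constant $\Lambda\ge1$ and a randomized test. On input $x$, the test succeeds with probability $t(x)/\Lambda$, and its expected cost $c(x)\ge1$ satisfies $\Lambda c(x)\le\C\,t(x)$.
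\end{definition}

Thus $\C$ bounds the expected cost \emph{per success}. Given a clock, start from $x$ and repeat the following round: with probability $1/(1+\Lambda)$ make one step of the chain, and otherwise run the test at the current state. Let $Q_tf(x)$ be the expectation of $f$ at the state of the first success, counting $0$ if the chain is killed before. The operator $Q_t$ is positive and $Q_t1\le1$. Conditioning on the first round gives $(1+t)Q_tf=tf+PQ_tf$, that is,
\begin{equation}\label{resolvent}
-\cL Q_tf=t\,(f-Q_tf).
\end{equation}

\subsection{Calculus of unbiased estimators}
Given a resolution $q>0$, we put $\omega=q/4000$ and smooth the positive part as
$$
\beta(y)=\int_0^{y^+}\min(u/\omega,1)\,du.
$$
Then $\beta=0$ on $(-\infty,0]$ and $y^+-\omega/2\le\beta(y)\le y^+$. Moreover $0\le\beta'\le1$ and $\beta'$ is $\omega^{-1}$-Lipschitz.

Averaging independent copies shows that $\bS(Kq,\C)\subset\bS(\omega,K'\C)$, with $K'$ depending only on $K$. Fixed linear combinations are handled in the same way. We need four more operations.

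\begin{lem}\label{lem:calc}
Let $t,s_1,s_2,s_3$ be clocks of cost $\C$.
\begin{enumerate}
\item[(i)] If $f\in\bS(q,\C)$, then $\beta(f)\in\bS(q,K\C)$.
\item[(ii)] If $f\in\bS(q,\C)$ and $\|f\|\le K_1q$, then $Q_tf\in\bS(q,K(1+K_1^2)\C)$.
\item[(iii)] If $\gamma_1,\gamma_2>0$ and $\gamma_3\ge1$, then $t'=\sum_i\gamma_is_i$ is a clock of cost $K\C$. If moreover $f\in\bS(2q,\C)$ and $\|f\|\le2q$, then $fs_3/t'\in\bS(q,K\C)$.
\item[(iv)] Let $d\in\bS(\omega,\C)$, with estimator $\hat d$, and assume $\|d\|\le q-\omega$. Set $\alpha=\E\min\big(1,(|\hat d|+\omega)/q\big)$. Then
$$
\max(|d|,\omega)\le q\alpha\le|d|+2\omega,
$$
the function $\alpha t$ is a clock of cost $K\C$, and $d/\alpha\in\bS(q,K\C)$.
\end{enumerate}
\end{lem}

The proof is given in Appendix \ref{app:calc}. In (i), the estimator is exactly unbiased although only second moments are available. This is what allows us to iterate it.

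\section{Probabilistic representation for the value of the game}\label{sec:main}

\subsection{The recursion}
We fix
$$
q_j=2^{-j},\qquad\eta=\frac1{25\,000},\qquad n=250\,000,\qquad C_0=\frac5\eta.
$$
For each level $k\ge0$ and resolution index $j\ge0$, we build a lower block $(\ul G_{k,j},\ul\mu_{k,j},\ul s_{k,j})$ and an upper block $(\ol G_{k,j},\ol\mu_{k,j},\ol s_{k,j})$. In a block, $G$ approximates $V$, the function $\mu$ records the part of the drift of $G$ which may still have to be corrected, and $s$ is a clock which samples $\mu$.

For $k=0$, we take $\ul G_{0,j}=\ell$, $\ol G_{0,j}=h$ and $\ul s_{0,j}=\ol s_{0,j}=2/q_j$; no $\mu$ is needed. For $k\ge1$ and $j=0$, both blocks are $(0,0,8^{-k})$.

Let $k,j\ge1$. We describe the lower block. The upper block is obtained by applying the same recipe to the game with payoffs $(-h,-\ell)$, whose lower and upper functions are $-\ol G$ and $-\ul G$. Put
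$$
q=q_j,\qquad\nu=q/10,\qquad\omega=q/4000,\qquad\delta=q_{j+22},
$$
and let $(\tilde G,\tilde\mu,\tilde s)$ be the lower block of index $(k,j-1)$. The previous level provides two obstacles and most of the clock:
\begin{gather}
a=\ul G_{k-1,j+22}-C_0\delta,\qquad b=\ol G_{k-1,j+22}+C_0\delta,\label{ab}\\
t=\nu^{-1}\big(\delta\,\ul s_{k-1,j+22}+\delta\,\ol s_{k-1,j+22}+2q\,\tilde s\big).\label{clock}
\end{gather}
With $G_*=\tilde G-2q$, define pointwise
$$
F(y)=(1-\eta)\big(\beta(a-y)-\beta(y-b)\big),\qquad\T(y)=y+F(y)-\eta\,(y-G_*).
$$
So $\T$ pushes $y$ towards $[a,b]$ and pulls it slightly towards $G_*$. Starting from $G^{(0)}=G_*$, set
\begin{equation}\label{iter}
G^{(i+1)}=\tilde G+Q_t\big(\T(G^{(i)})-\tilde G-\tilde\mu/t\big),\qquad0\le i\le n.
\end{equation}
The new block $(G,\mu,s)$ is given by $G=G^{(n+1)}$ and
\begin{equation}\label{block}
z=F(G)+G-\T(G^{(n)}),\qquad d=F(G)-z+\beta(z-2\omega),\qquad\mu=t\,d,\qquad s=\alpha t,
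\end{equation}
where $\alpha$ is associated with $d$ as in Lemma \ref{lem:calc}(iv). Only the ratios $\tilde\mu/\tilde s$ and $\tilde s/t$ are ever estimated, never $\tilde\mu$ or $t$ themselves.

\begin{theorem}\label{thm:main}
There is an absolute constant $A$ such that, under \A{AL} and \A{AS}, for all $k\ge1$ and $j\ge0$,
\begin{equation}\label{main}
\ul G_{k,j}\in\bS\big(2^{-j},A^{23k+j+1}\big)\qquad\text{and}\qquad V-N2^{-k-1}-2^{-j}\le\ul G_{k,j}\le V+2^{-j}.
\end{equation}
Consequently, there are an absolute constant $\kappa$ and a single algorithm which, given $N$, $x\in E$ and $\varepsilon\in(0,1]$, returns an estimator $\widehat V$ satisfying \eqref{aim}.
\end{theorem}

\subsection{The refinement lemma}
We say that a clock $s$ is \emph{$(M,q)$-sparse} if
$$
qs\le M+\cL\chi\qquad\text{for some function }\chi\text{ with }0\le\chi\le2q.
$$
Up to any stopping time, the expected number of rings then exceeds the expected sum of $M/q$ by at most $2$. We say that \A{H$_k$} holds if there are functions $L_k,U_k,M_k$ such that, for all $j$,
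\begin{gather}
\ell\le L_k\le V\le U_k\le h,\qquad\max\big(|\cL V|,\,-\cL L_k,\,\cL U_k,\,8^{-k}\big)\le M_k,\label{H1}\\
\|\ul G_{k,j}-L_k\|\le C_0q_j,\qquad\|\ol G_{k,j}-U_k\|\le C_0q_j,\label{H2}\\
-\cL\ul G_{k,j}\le q_j\,\ul s_{k,j},\qquad\cL\ol G_{k,j}\le q_j\,\ol s_{k,j},\label{H3}
\end{gather}
and both clocks of index $(k,j)$ are $(M_k,q_j)$-sparse. These three functions appear only in the analysis.

Assume \A{H$_{k-1}$}, and write $L,U,M$ for $L_{k-1},U_{k-1},M_{k-1}$. We compare all the blocks of level $k$ with two games which do not depend on $j$:
$$
\ul B_k=\med\big(L,\,P\ul B_k-M/16,\,U\big),\qquad\ol B_k=\med\big(L,\,P\ol B_k+M/16,\,U\big).
$$
We then define
\begin{equation}\label{Mk}
M_k=|\cL V|+(-\cL\ul B_k)^++(\cL\ol B_k)^++M/8.
\end{equation}
Since $\cL V\ge0$ on $\{V>L\}$ and $\cL V\le0$ on $\{V<U\}$, Lemma \ref{lem:comp} gives $\ul B_k\le V\le\ol B_k$. At a point where $\cL\ul B_k<0$, one has $\ul B_k=L$, hence $-\cL\ul B_k\le-\cL L\le M$. The same argument applies to $\ol B_k$, so that
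\begin{equation}\label{order}
L\le\ul B_k\le V\le\ol B_k\le U,\qquad8^{-k}\le M_k\le4M.
\end{equation}

We say that a block of index $(k,j)$ \emph{has cost $\C$} if $s$ is a clock of cost $\C$, and if $G$ and (for $k\ge1$) $\mu/s$ belong to $\bS(q_j,\C)$.

\begin{lem}\label{lem:refine}
Let $k\ge1$ and assume \A{H$_{k-1}$}. For every $j\ge0$, with $q=q_j$, the lower block $(G,\mu,s)$ of index $(k,j)$ satisfies:
\begin{enumerate}
\item[(P1)] $\ul B_k-q\le G\le V+q$;
\item[(P2)] the function $r:=\mu+\cL G$ is nonnegative and vanishes on $\{G\le\ul B_k+2q\}$;
\item[(P3)] $\mu\le0$ on $\{G>L\}$;
\item[(P4)] $|\mu|\le qs$, and $s$ is $(M_k,q)$-sparse.
\end{enumerate}
For $j\ge1$, one also has $\|\ul G_{k,j}-\ul G_{k,j-1}\|\le C_0q_j$. If the three blocks used in \eqref{ab}--\eqref{iter} have cost $\C$, the new block has cost $K\C$. The symmetric statements hold for the upper blocks.
\end{lem}

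The proof is given in Appendix \ref{app:refine}. Note that (P1) refers to the same function $\ul B_k$ for all $j$. The errors of successive refinements therefore do not accumulate.

\subsection{Proof of Theorem \ref{thm:main}}\

\step{Step 1: \A{H$_k$} holds for every $k$.}
For $k=0$, take $L_0=\ell$, $U_0=h$ and $M_0=2$. Assume \A{H$_{k-1}$}. By Lemma \ref{lem:refine}, the functions $\ul G_{k,j}$ converge uniformly, as $j\to\infty$, to a function $L_k$ which satisfies \eqref{H2}. By (P1), $\ul B_k\le L_k\le V$. Properties (P2) and (P4) give \eqref{H3} and the sparsity of the clocks.

It remains to bound $-\cL L_k$. At a point where $L_k>L$, one has $\ul G_{k,j}>L$ for large $j$. Then (P2) and (P3) give $\cL\ul G_{k,j}\ge0$ there, hence $\cL L_k\ge0$. At a point where $L_k=L$, the nonnegative function $L_k-\ul B_k$ vanishes, so that $-\cL L_k\le-\cL\ul B_k\le M_k$. The upper blocks give $U_k$ in the same way.

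\step{Step 2: geometric convergence of $\ul B_k$ and $\ol B_k$.}
We prove by induction that there are functions $\psi_k$ with
\begin{equation}\label{psi}
M_k\le4|\cL V|+\cL\psi_k,\qquad\|\psi_k\|\le2^{1-k}N.
\end{equation}
For $k=0$, take $\psi_0=-2\phi$. Assume \eqref{psi} at rank $k-1$, write $\psi=\psi_{k-1}$, and set
$$
W=V+(\psi-\|\psi\|)/16\le V.
$$
On $\{W>\ul B_k\}$ one has $\ul B_k<U$, hence $\cL\ul B_k\le M/16$. On the same set $V>L$, hence $\cL V\ge0$ and
$$
\cL W\ge\cL V+\tfrac1{16}\cL\psi\ge\cL V+\tfrac1{16}M-\tfrac14\cL V\ge\tfrac1{16}M.
$$
Lemma \ref{lem:comp}(ii) gives $W\le\ul B_k$. With the symmetric bound, we obtain
\begin{equation}\label{gap}
\max\big(V-\ul B_k,\ \ol B_k-V\big)\le\|\psi\|/8\le2^{-k-1}N.
\end{equation}

Next, we claim that
$$
(-\cL\ul B_k)^+\le\cL(V-\ul B_k)+|\cL V|+M/16.
$$
This is clear where $\cL\ul B_k\le0$. Elsewhere we must check that the right-hand side is nonnegative. If $\ul B_k<U$, this follows from $\cL\ul B_k\le M/16$. If $\ul B_k=U$, the nonnegative function $V-\ul B_k$ vanishes at that point, so that $\cL(V-\ul B_k)\ge0$.

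Inserting the claim and its symmetric version in \eqref{Mk} yields
$$
M_k\le3|\cL V|+\cL(\ol B_k-\ul B_k)+M/4\le4|\cL V|+\cL\psi_k,\qquad\psi_k:=\ol B_k-\ul B_k+\psi/4.
$$
By \eqref{gap}, $\|\psi_k\|\le\|\psi\|/2$, which closes the induction. The inequalities in \eqref{main} now follow from (P1) and \eqref{gap}.

\step{Step 3: the cost.}
The blocks of index $(0,j)$ have cost $K$. Those of index $(k,0)$ have cost $K8^k$, taking $\Lambda=1$. Every other block is built from the indices $(k,j-1)$ and $(k-1,j+22)$, and in both cases $23k+j$ decreases by one. By Lemma \ref{lem:refine}, the blocks of index $(k,j)$ thus have cost $A^{23k+j+1}$ for a large enough absolute constant $A$.

Finally, take the smallest $k\ge1$ and $j$ such that $N2^{-k-1}\le\varepsilon/4$ and $2^{-j}\le\varepsilon/4$. Let $\widehat V$ be the estimator of $\ul G_{k,j}(x)$. Its bias is at most $\varepsilon/2$, its standard deviation is at most $\varepsilon/4$, and $23k+j+1\le K\log_2(2N/\varepsilon)$. The constants $\Lambda$ depend only on the indices and are tabulated beforehand in $K(k+j)^2$ operations. \qed

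\medskip
The algorithm also provides nearly optimal strategies.

\begin{cor}
At each date $i<\zeta$, let $\widehat V_i$ be an independent estimator of $V(X_i)$ with root mean square error $\varepsilon^{3/2}N^{-1/2}$. Let $\hat\tau$ be the first date at which $\widehat V_i\le\ell(X_i)+\varepsilon$, and $\hat\theta$ the first date at which $\widehat V_i\ge h(X_i)-\varepsilon$. Then, for all stopping times $\tau$ and $\theta$,
$$
J_x(\hat\tau,\theta)\ge V(x)-4\varepsilon,\qquad J_x(\tau,\hat\theta)\le V(x)+4\varepsilon.
$$
\end{cor}

\begin{proof}
By Chebyshev's inequality and \A{AL}, with probability at least $1-\varepsilon$ all the estimators are within $\varepsilon$ of their targets. On this event $\hat\tau\le\tau^*$, and the payoff is at least $V(X_{\hat\tau\wedge\tau^*\wedge\theta})-2\varepsilon$. On the complement, it is at least $V(X_{\hat\tau\wedge\tau^*\wedge\theta})-2$. The submartingale property gives the first inequality, and the second is symmetric.
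\end{proof}

\section{Game options and their Greeks}\label{sec:options}

Let $Z$ solve $dZ_t=b_Z(Z_t)\,dt+\sigma_Z(Z_t)\,dW_t$ in $\R^d$, with $Z_0=x$. Assume that $b_Z$ and $\sigma_Z$ are $K_0$-Lipschitz for the Euclidean and Frobenius norms. Let the discounted payoffs $\ell\le h:[0,T]\times\R^d\to[-1,1]$ be $K_0$-Lipschitz. The price of the game option is
$$
v(x)=\inf_\theta\sup_\tau\E\big[\ell(\tau,Z_\tau)\I_{\{\tau\le\theta\}}+h(\theta,Z_\theta)\I_{\{\theta<\tau\}}\big],
$$
where $\tau$ and $\theta$ are stopping times with values in $[0,T]$. Put $R(x)=1+|x|+|b_Z(0)|+|\sigma_Z(0)|$.

\begin{theorem}\label{thm:option}
For $\varepsilon\in(0,1]$, the price $v(x)$ can be computed with root mean square error $\varepsilon$ using on average at most $C(R(x)/\varepsilon)^{5\kappa}$ Euler steps, payoff evaluations and elementary operations. The constant $C$ depends only on $K_0$ and $T$, and in particular not on $d$.
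\end{theorem}

\begin{proof}
Let $\bar Z$ be the Euler scheme with $N$ equal steps and $v_N(x)$ the value of the corresponding discrete game. Write $t'$ for the first grid time not smaller than $t$, and let $\xi$ be the supremum over $t\le T$ of the distance between the payoffs at $(t,Z_t)$ and at $(t',\bar Z_{t'})$. The standard estimates
$$
\E\max_t|Z_{t'}-\bar Z_{t'}|^2\le CR^2/N,\qquad\E\sup_t|Z_t-Z_{t'}|^4\le CR^4/N
$$
hold with constants independent of $d$. Hence $\E\xi\le CRN^{-1/4}$.

Let $(\tau^*,\theta^*)$ be the saddle point of the discrete game. For any $\tau$, one has $\tau\le\theta^*$ if and only if $\tau'\le\theta^*$. So the continuous payoff of $(\tau,\theta^*)$ is at most the discrete payoff of $(\tau',\theta^*)$ plus $\xi$. Similarly, the continuous payoff of $(\tau^*,\theta)$ is at least the discrete payoff of $(\tau^*,\theta')$ minus $\xi$; here $\ell\le h$ takes care of the case $\theta<\tau^*=\theta'$. Therefore
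\begin{equation}\label{euler}
|v(x)-v_N(x)|\le CR(x)N^{-1/4}.
\end{equation}
Take $N$ of order $(CR/\varepsilon)^4$ and apply Theorem \ref{thm:main}.
\end{proof}

We now return to \eqref{sv} under the assumptions of \cite{CFL}. Namely, $|\rho|<1$, the functions $\sigma_S,\sigma_Y\in\mathcal C_b^\infty$ are bounded away from zero, and $b_Y$ is smooth with bounded derivatives of all positive orders. Fix $t_1>0$, and let $\partial$ stand for the derivative with respect to $s_0=e^{X_0}$ or to $y_0=Y_0$.

Theorem 4.1 of \cite{CFL} (arXiv numbering), used with $Beta(1/2,1)$ jump times, provides an explicit random vector $(\bar X,\bar Y,\mathcal W)$ such that, for every measurable $\varphi$ of polynomial growth,
\begin{equation}\label{ibp}
\partial\,\E[\varphi(X_{t_1},Y_{t_1})]=\E[\varphi(\bar X,\bar Y)\mathcal W],\qquad\varphi(\bar X,\bar Y)\mathcal W\in L^2.
\end{equation}
Consider a game option which can be terminated during $[t_1,t_1+T]$, with bounded Lipschitz payoffs. Its price is $\Pi=\E[v(X_{t_1},Y_{t_1})]$, with $v$ as above.

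\begin{cor}
The Delta $\partial_{s_0}\Pi$ and the Vega $\partial_{y_0}\Pi$ can be computed with root mean square error $\varepsilon$ from $O(\varepsilon^{-2})$ draws of $(\bar X,\bar Y,\mathcal W)$, at an additional expected cost $O(\varepsilon^{-5\kappa-2})$.
\end{cor}

\begin{proof}
The coefficients of \eqref{sv} are Lipschitz. Take $N=\lceil\varepsilon^{-4}\rceil$, and let $\hat v$ estimate $v_N(\bar X,\bar Y)$ with conditional root mean square error $\varepsilon$. By \eqref{euler} and \eqref{ibp}, the variable $\hat v\,\mathcal W$ has a bounded second moment and
$$
\big|\E[\hat v\,\mathcal W]-\partial\Pi\big|\le C\varepsilon\,\E\big[(1+|\bar X|+|\bar Y|)|\mathcal W|\big].
$$
Average $\lceil\varepsilon^{-2}\rceil$ copies and rescale $\varepsilon$.
\end{proof}

\section{Switching problems}\label{sec:switch}

Let $(X_i)_{0\le i\le N}$ be a Markov chain that can be simulated. At each date $i<N$, a controller may move from a mode $u$ to a mode $u'$, among $m$ modes. He pays $c_i(X_i,u,u')\ge0$, with $c_i(x,u,u)=0$, and receives $f_i(X_i,u')\in[-1,1]$. The value is given by $W_N=0$ and
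$$
W_i(x,u)=\max_{u'}\big\{f_i(x,u')-c_i(x,u,u')+\E[W_{i+1}(X_{i+1},u')\mid X_i=x]\big\}.
$$
An evaluation of $f$ or $c$ has unit cost.

\subsection{Two modes, and ordered modes}
The link with Dynkin games used below is classical, see \cite{HJ,KW}.

\begin{theorem}
Assume that the modes are $0,\dots,m-1$, that $f_i(x,\cdot)$ is concave, and that
$$
c_i(x,u,u')=c_i^\uparrow(x)(u'-u)^++c_i^\downarrow(x)(u-u')^+,\qquad c_i^\uparrow,c_i^\downarrow\in[0,1].
$$
Then $W_0(x,u)$ can be computed with root mean square error $\varepsilon\in(0,1]$ at expected cost $(2Nm/\varepsilon)^K$. This covers every two-mode problem with costs in $[0,1]$.
\end{theorem}

\begin{proof}
For $u\ge1$, set
$$
D_i^u=W_i(\cdot,u)-W_i(\cdot,u-1),\qquad g_i^u=f_i(\cdot,u)-f_i(\cdot,u-1),\qquad\varphi_i^u=g_i^u+PD_{i+1}^u.
$$
If $\varphi_i^u$ is nonincreasing in $u$, then
$$
W_i(\cdot,u)=f_i(\cdot,u)+PW_{i+1}(\cdot,u)+\sum_{l>u}(\varphi_i^l-c_i^\uparrow)^++\sum_{1\le l\le u}(-\varphi_i^l-c_i^\downarrow)^+,
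$$
and at most one of the two sums is nonzero. It follows that $D_i^u=\med(-c_i^\downarrow,\varphi_i^u,c_i^\uparrow)$. This is nonincreasing in $u$, so both identities hold for all $i$ by backward induction.

Adjoin $a_i=\sum_{l<i}g_l^u(X_l)$ to the state. Then $D_i^u+a_i$ is the value of the game with payoffs $a_i-c_i^\downarrow$ and $a_i+c_i^\uparrow$, and terminal payoff $a_N$. These payoffs are bounded by $2N+1$. By Theorem \ref{thm:main}, we can compute $D_i^u$, and then $\varphi_i^u$ by averaging, with error $\varepsilon'$ at cost $(2N/\varepsilon')^K$. Finally,
$$
W_0(x,u)=\sum_{1\le l\le u}D_0^l(x)+\E_x\sum_{i<N}\Big(f_i(X_i,0)+\sum_{l\ge1}(\varphi_i^l-c_i^\uparrow)^+(X_i)\Big).
$$
Take $\varepsilon'=\varepsilon/(KNm)$ and average over $K(Nm/\varepsilon)^2$ paths.
\end{proof}

\subsection{A lower bound for general modes}
The next construction combines two ideas from other fields: the sum-check protocol \cite{LFKN}, and secret sharing \cite{Shamir} along a tree as in Mossel \cite{Mossel}.

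\begin{theorem}\label{thm:lower}
Let $p$ be a prime and $D\ge1$. There is a family of switching problems with $m=2p^2$ modes, $N=D+1$ dates and costs in $\{0,1\}$, with the following property. Any algorithm which computes their values with root mean square error at most $\frac18(1-1/p)^D$ makes on average more than $2^{D-3}$ evaluations of $f$ on one of them.
\end{theorem}

For $D=p$, this gives more than $2^{\sqrt{m/2}-3}$ evaluations at accuracy $1/32$. For fixed $p$ and $D\to\infty$, it shows that any bound of the form \eqref{aim} must have $\kappa\ge(p-1)\ln2$. We do not know whether a polynomial bound holds for each fixed $m\ge3$.

\begin{proof}\

\step{Step 1: the family.}
Let $X_i=(r_1,\dots,r_i)$, where the $r_i$ are independent and uniform on the field $\mathbb F_p$, and put $r_0=0$. Label the nodes of this tree by
$$
a(xr)=a(x)\,r+b(x),
$$
where the root label $a(\emptyset)\in\{0,1\}$ and the elements $b(x)\in\mathbb F_p$ are parameters.

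The modes are the triples $(e,u,w)\in\{0,1\}\times\mathbb F_p^2$, and the initial mode is $(1,0,0)$. A mode is \emph{active} at date $i$ if $e\equiv i\pmod2$. Inactive modes have reward $-1$. Active modes have reward $0$, except at date $D$, where they have reward $\I_{\{u=a(X_D)\}}$. At date $i$, it is free to move from an inactive mode $(e,u,w)$ to the mode $(1-e,ur_i+w,w')$, for any $w'$. All other changes of mode cost $1$.

Call $ur_i+w$ the \emph{claim} of an inactive mode at date $i$. We check by backward induction that its value is $1$ if the claim equals $a(X_i)$, and $1-(1-1/p)^{D-i}$ otherwise. Staying, or paying a cost, yields at most $0$, so a free move is optimal. The case $i=D$ is then clear. For $i<D$, a correct claim is kept correct by choosing $w'=b(X_i)$. A wrong claim becomes correct with probability exactly $1/p$ whatever $w'$, because two lines with different slopes meet at one point.

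The value of the problem is thus $1$ if $a(\emptyset)=0$, and $1-\Delta$ if $a(\emptyset)=1$, where $\Delta=(1-1/p)^D$. An algorithm learns about the parameters only through the labels of the leaves at which it evaluates $f_D$.

\step{Step 2: fewer than $2^D$ leaves reveal nothing.}
Let the $b(x)$ be independent and uniform. We claim that the joint law of the labels of fewer than $2^D$ given leaves does not depend on the root label in $\mathbb F_p$. This is trivial for $D=0$. For $D\ge1$, at most one child of the root has $2^{D-1}$ or more of these leaves below it. By induction, the labels seen below the other children are independent of the labels of all the children. The label of the exceptional child is uniform, whatever $a(\emptyset)$. This proves the claim.

Once the internal randomness of an algorithm is fixed, including the draws of the simulator, a transcript is an event prescribing the labels of given leaves. So an algorithm which is interrupted before its $2^D$-th evaluation has the same output law for $a(\emptyset)=0$ and for $a(\emptyset)=1$.

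Suppose that some algorithm had error at most $\Delta/8$ and made on average at most $2^{D-3}$ evaluations on every instance. Comparing its output with $1-\Delta/2$ would identify $a(\emptyset)$ with probability at least $15/16$. It would be interrupted with probability at most $1/8$. The interrupted algorithm would then be right with probability at least $13/16$ in both cases, a contradiction.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:refine}}\label{app:refine}

We write $B=\ul B_k$ and argue by induction on $j$. For $j=0$, the block $(0,0,8^{-k})$ satisfies (P1)--(P4), because $q_0=1$, $|B|\le1$, $|V|\le1$ and $M_k\ge8^{-k}$. Let $j\ge1$ and assume (P1)--(P4) for $(\tilde G,\tilde\mu,\tilde s)$, at resolution $2q$. Put $\tilde r=\tilde\mu+\cL\tilde G\ge0$.

\step{Step 1: properties of the data.}
We have $2C_0\delta\le\nu$. By \eqref{H2}, \eqref{H3} and (P4),
\begin{gather}
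L-\nu\le a\le L,\qquad U\le b\le U+\nu,\label{d1}\\
-\cL a\le\nu t,\qquad\cL b\le\nu t,\qquad|\tilde\mu|\le\nu t.\label{d2}
\end{gather}
We add the sparsity inequalities of the three clocks in \eqref{clock} and use $M_k\le4M$. This gives a function $\chi_t$ with
\begin{equation}\label{d3}
\nu t\le6M+\cL\chi_t,\qquad0\le\chi_t\le4\delta+4q\le5q.
\end{equation}
Finally, (P1) gives
\begin{equation}\label{d4}
B-4q\le G_*\le V.
\end{equation}

\step{Step 2: the iteration \eqref{iter} is monotone.}
Since $a\le b$, at most one of $\beta'(a-y)$ and $\beta'(y-b)$ is nonzero. Hence $\T$ is nondecreasing and $(1-\eta)$-Lipschitz in $y$.

By \eqref{d1} and \eqref{d4}, $a-4q\le G_*\le b$, so that $0\le F(G_*)\le4q$. Where $\tilde\mu>0$, property (P3) gives $\tilde G\le L$. There $a-G_*\ge2q-\nu$, and therefore $F(G_*)\ge\nu\ge\tilde\mu/t$. Consequently, everywhere,
\begin{equation}\label{first}
\T(G_*)-\tilde G-\tilde\mu/t=-2q+F(G_*)-\tilde\mu/t\in[-2q,3q].
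\end{equation}
This gives $0\le G^{(1)}-G^{(0)}\le5q$ and, by induction,
$$
0\le G^{(i+1)}-G^{(i)}\le5q(1-\eta)^i.
$$
In particular,
\begin{equation}\label{range}
G_*\le G^{(i)}\le G_*+C_0q\quad(0\le i\le n+1),\qquad0\le G-G^{(n)}\le5qe^{-10}\le\omega,
\end{equation}
and $\|G-\tilde G\|\le C_0q$.

By \eqref{block}, $z=\eta(G-G_*)+\T(G)-\T(G^{(n)})$. Together with \eqref{resolvent} and \eqref{iter}, this yields
\begin{equation}\label{eqG}
-\cL G=t\big(F(G)-z\big)-\tilde r,\qquad0\le\eta(G-G_*)\le z\le\eta(G-G_*)+\omega.
\end{equation}

We record two consequences. On $\{G<B\}$, one has $\tilde G\le G+2q<B+2q$, hence $\tilde r=0$ by (P2). On this set, \eqref{d4} gives $z\le4\eta q+\omega\le2\omega$, and $G<b$ gives $F(G)\ge0$. Thus
\begin{equation}\label{low}
F(G)\ge0\quad\text{and}\quad-\cL G\ge t\big(F(G)-2\omega\big)\qquad\text{on }\{G<B\}.
\end{equation}
On $\{G>V\}$ one has $G>a$, so that
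\begin{equation}\label{up}
F(G)\le0\quad\text{and}\quad\cL G\ge-tF(G)\qquad\text{on }\{G>V\}.
\end{equation}

\step{Step 3: proof of \textup{(P1)}.}
We apply Lemma \ref{lem:comp}(ii) four times.

On $\{G<a-2\nu\}$, which is contained in $\{G<B\}$, one has $F(G)\ge(1-\eta)(2\nu-\omega/2)\ge\nu+2\omega$. By \eqref{low} and \eqref{d2}, $\cL G\le-\nu t\le\cL(a-2\nu)$ on this set. Hence $G\ge a-2\nu$ everywhere.

Next, set
$$
Z=B+(\chi_t-5q)/96-3\nu,
$$
so that $B-q\le Z<B$. Where $B=L$, one has $Z\le L-3\nu\le a-2\nu\le G$. On $\{G<Z\}$ we therefore have $B>L$, and \eqref{d3} and \eqref{low} give
$$
\cL Z\ge\frac M{16}+\frac{\cL\chi_t}{96}\ge\frac{\nu t}{96}\ge2\omega t\ge\cL G.
$$
Hence $G\ge Z\ge B-q$.

On $\{G>b+2\nu\}$, one has $F(G)\le-\nu$. By \eqref{up} and \eqref{d2}, $\cL G\ge\nu t\ge\cL(b+2\nu)$ on this set. Hence $G\le b+2\nu\le U+3\nu$.

Finally, on $\{G>V+3\nu\}$ the last bound forces $V<U$. Then $\cL(V+3\nu)\le\cL V\le0\le\cL G$ by \eqref{up}. Hence $G\le V+3\nu\le V+q$.

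This proves (P1). We have also obtained $a-2\nu\le G\le b+2\nu$, so that $|F(G)|\le2\nu$.

\step{Step 4: proofs of \textup{(P2)} and \textup{(P3)}.}
By \eqref{block} and \eqref{eqG},
$$
r=\mu+\cL G=\tilde r+t\,\beta(z-2\omega)\ge0.
$$
Where $\tilde r>0$, one has $\tilde G>B+4q$, hence $G>B+2q$. Where $z>2\omega$, \eqref{eqG} and \eqref{d4} give $G>G_*+\omega/\eta\ge B-4q+6q$. This proves (P2).

Since $z\ge0$, one has $0\le z-\beta(z-2\omega)\le3\omega$. Thus
\begin{equation}\label{dbound}
F(G)-3\omega\le d\le F(G).
\end{equation}
On $\{G>L\}$ one has $G>a$, hence $F(G)\le0$. This proves (P3).

\step{Step 5: proof of \textup{(P4)}.}
By \eqref{dbound}, $\|d\|\le2\nu+3\omega\le q-\omega$. Lemma \ref{lem:calc}(iv) then gives
$$
|\mu|\le qs\le t\,|F(G)|+5\omega t.
$$
The function $F(G)^+$ vanishes outside $\{G<B\}$, and $F(G)^-$ vanishes outside $\{G>V\}$. By \eqref{low}, \eqref{up} and Lemma \ref{lem:comp}(i),
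\begin{align*}
tF(G)^+&\le-\I_{\{G<B\}}\cL G+2\omega t\le\cL\big((B-G)^+\big)+(-\cL B)^++2\omega t,\\
tF(G)^-&\le\I_{\{G>V\}}\cL G\le\cL\big((G-V)^+\big)+|\cL V|.
\end{align*}
Since $7\omega\le\nu/50$, we deduce from \eqref{d3} and \eqref{Mk} that
$$
qs\le(-\cL B)^++|\cL V|+\tfrac6{50}M+\cL\chi\le M_k+\cL\chi,\qquad\chi:=(B-G)^++(G-V)^++\chi_t/50.
$$
The first two terms of $\chi$ have disjoint supports, and each is at most $q$ by (P1). Hence $0\le\chi\le2q$, and $s$ is $(M_k,q)$-sparse.

\step{Step 6: the cost.}
The integer $n$ and the numbers $\eta$, $\nu/q$, $\omega/q$, $\delta/q$ are absolute constants. By Lemma \ref{lem:calc}(iii), $t$ is a clock of cost $K\C$, and $\tilde\mu/t=(\tilde\mu/\tilde s)(\tilde s/t)$ belongs to $\bS(q,K\C)$. So do $a$, $b$ and $\tilde G$.

If $G^{(i)}\in\bS(q,K\C)$, then $\T(G^{(i)})\in\bS(q,K\C)$ by Lemma \ref{lem:calc}(i). By \eqref{first}, \eqref{range} and the Lipschitz property of $\T$, the argument of $Q_t$ in \eqref{iter} is bounded by $(C_0+3)q$. Lemma \ref{lem:calc}(ii) then gives $G^{(i+1)}\in\bS(q,K\C)$. The constant $K$ increases at each of these $n+1$ steps, but remains absolute.

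Thus $G$, $z$ and $d$ belong to $\bS(\omega,K\C)$. By Lemma \ref{lem:calc}(iv), $s$ is a clock of cost $K\C$ and $\mu/s=d/\alpha\in\bS(q,K\C)$. \qed

\section{Some technical results: proof of Lemma \ref{lem:calc}}\label{app:calc}

Expected costs are added by Wald's identity. It applies because the decision to make a call never depends on the randomness of that call.

\step{Proof of \textup{(i)}.}
After averaging and rescaling, we may assume that $\omega=1$ and that the samples have mean $y=f(x)$ and variance at most $1$. Let $c_l$ be the median of five independent averages of $2^l$ samples. Chebyshev's inequality gives $\mathbb P(|c_l-y|>u2^{-l/2})\le10u^{-6}$, hence $\E|c_l-y|^4\le K4^{-l}$.

Put $H(c,v)=\beta(c)+\beta'(c)(v-c)$. Since $\beta'$ is $1$-Lipschitz,
\begin{equation}\label{taylor}
\big|H(c,v)-\beta(y)-\beta'(y)(v-y)\big|\le\tfrac12|c-y|^2+|c-y|\,|v-y|.
\end{equation}
Let $v_l$ be a further independent average of $2^l$ samples. For $l\ge1$, set $\Delta_l=H(c_l,v_l)-H(c_{l-1},v_l)$. The linear terms in \eqref{taylor} cancel in this difference, so that $\E\Delta_l^2\le K4^{-l}$. Moreover $\E\Delta_l=\E H(c_l,y)-\E H(c_{l-1},y)$, and $\E H(c_l,y)\to\beta(y)$.

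Draw $J\ge1$ independently, with $\mathbb P(J=l)=p_l=2\cdot3^{-l}$, and return
$$
H(c_0,v_0)+\Delta_J/p_J.
$$
The mean of this variable is $\beta(y)$. Its variance is at most $K+K\sum_l(3/4)^l$, and it uses on average at most $K\sum_l(2/3)^l$ samples.

\step{Proof of \textup{(ii)}.}
Run the procedure defining $Q_t$, then estimate $f$ at the final state. The result has mean $Q_tf(x)$ and second moment at most $(1+K_1^2)q^2$. A round at a state $y$ ends with a success with probability $t(y)/(1+\Lambda)$. Since $1\le\Lambda c(y)\le\C t(y)$, its expected cost is at most
$$
K\,\frac{1+\Lambda c(y)}{1+\Lambda}\le2K\C\,\frac{t(y)}{1+\Lambda}.
$$
There is at most one success, so the total expected cost is at most $2K\C$. It remains to average $\lceil1+K_1^2\rceil$ copies.

\step{Proof of \textup{(iii)}.}
Let $\Lambda=\sum_i\gamma_i\Lambda_i\ge1$. The test for $t'$ chooses $i$ with probability $\gamma_i\Lambda_i/\Lambda$ and runs the test for $s_i$. It succeeds with probability $t'/\Lambda$, and its expected cost satisfies $\Lambda c\le K\sum_i\gamma_i\Lambda_ic_i\le K\C t'$.

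Repeat this test at a fixed state until it succeeds. This costs at most $K\C$ on average, and the success comes from $i=3$ with probability $\gamma_3s_3/t'$. Multiply the indicator of this event by an independent estimator of $f/\gamma_3$. The product has mean $fs_3/t'$ and second moment at most $8q^2$.

\step{Proof of \textup{(iv)}.}
Clearly $\omega\le q\alpha\le\E|\hat d|+\omega\le|d|+2\omega$. The variable $|d|+\omega-|\hat d-d|$ is at most $q$ and at most $|\hat d|+\omega$. Taking expectations gives $q\alpha\ge|d|$.

The test for $\alpha t$ runs the test for $t$. In case of success, it draws $\hat d$ and accepts with probability $\min(1,(|\hat d|+\omega)/q)$. Its expected cost $c'$ satisfies $\Lambda c'\le K\C t\le4000\,K\C\,\alpha t$.

Finally, the number of repetitions of this acceptance step until a first acceptance has mean $1/\alpha\le4000$ and a bounded second moment. Its product with an independent copy of $\hat d$ has mean $d/\alpha$ and second moment at most $Kq^2$, and costs at most $K\C$ on average. \qed

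\end{document}
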